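\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Question}{Question}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{{\bar r}}
\newcommand{\D}{\mathcal D}
\newcommand{\rad}{\mathfrak r}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\begin{document}
\title{A sharp Sobolev inequality on complete manifolds\\ with bounded Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

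\begin{abstract}
Let $(M,g)$ be a complete Riemannian manifold of dimension $n\ge4$, with Ricci curvature and volumes of unit balls bounded below. We show that the sharp inequality
\[
\|u\|_{L^{2^*}}^2\le K^2\int_M\{|\nabla u|^2+c(n)R_gu^2\}\,dv_g+A\|u\|_{L^{2n/(n+2)}}^2,
\]
obtained by Li and Ricciardi for compact manifolds of dimension $n\ge6$, holds whenever the Weyl tensor $W_g$ is bounded. For $n\ge7$ it holds {\em only} in that case. The best $A$ is at most $C(\|W_g\|_\infty^2+1)$, and for $n\ge7$ it is at least a dimensional multiple of $\|W_g\|_\infty^2$. The Ricci bound enters only through volume and Poincar\'e estimates. Hence the same is true for every metric bi-Lipschitz equivalent to $g$, with a constant $C$ that involves no derivative of that metric.
\end{abstract}
\noindent{\sc key words:} sharp Sobolev inequality, Weyl tensor, complete manifold, conformal chart

\setcounter{section}{-1}
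\section{Introduction}
Best constants in Sobolev inequalities on manifolds have been studied for fifty years, in large part because of the Yamabe problem; see Aubin~\cite{Au1,Au2}, Lee and Parker~\cite{LP}, and the book of Hebey~\cite{He1}.

We start from the Euclidean case. Let $2^*=2n/(n-2)$, and let $K$ be the least constant such that $\|u\|_{2^*}\le K\|\nabla u\|_2$ on $\R^n$. By Aubin~\cite{Au1} and Talenti~\cite{Ta}, the extremals are the multiples of
\[
U_{y,\mu}(x)=\Big(\frac{2\mu}{\mu^2+|x-y|^2}\Big)^{\frac{n-2}2},\qquad y\in\R^n,\ \mu>0.
\]
Hebey and Vaugon~\cite{HV2} proved that on a compact manifold
\begin{equation}\label{HV}
\|u\|_{2^*}^2\le K^2\|\nabla u\|_2^2+B\|u\|_2^2 .
\end{equation}
An $L^1$ remainder is possible under sign conditions on the scalar curvature $R_g$, see Hebey~\cite{He2}. Li and Ricciardi~\cite{LR} found the exact second order term. Set
\[
E_g(u)=\int_M\{|\nabla u|^2+c(n)R_gu^2\}\,dv_g,\qquad c(n)=\frac{n-2}{4(n-1)},\qquad \br=\frac{2n}{n+2}.
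\]
They showed that on each compact manifold of dimension $n\ge6$ there is an $A$ with
\begin{equation}\label{LR}
\|u\|_{2^*}^2\le K^2E_g(u)+A\|u\|_{\br}^2 .
\end{equation}
They also showed that $K$ and $R_g$ cannot be lowered, nor can $\br$ unless $g$ is locally conformally flat. Their argument is by contradiction on a fixed manifold and gives no estimate for $A$.

On complete manifolds, \eqref{HV} was proved in \cite{HV1} when the injectivity radius is positive and the curvature tensor and its covariant derivative are bounded. Recently Morpurgo, Nardulli and Qin~\cite{MNQ} and Morpurgo and Qin~\cite{MQ} obtained inequalities with the best leading constant under a two-sided, respectively a lower, Ricci bound. These results also require a positive injectivity radius, and they do not contain the curvature term of \eqref{LR}.

\paragraph{Statement of the main results}
We shall see that the constant in \eqref{LR} depends on curvature only through the Weyl tensor $W_g$. Manifolds are smooth, connected, complete and without boundary. The functions $u$ are Lipschitz with compact support; if $M$ is compact, all of $H^1(M)$ follows by density.

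Given $L\ge1$ and $\rho>0$, we call $(M,g)$ {\em $(L,\rho)$-regular} if the following holds. For all $x\in M$ and $0<s\le\rho$, every connected Riemannian covering of $B_{Ls}(x)$, and every point $z$ over $x$, we have
\begin{equation}\label{reg}
L^{-1}s^n\le\vol B_s(z)\le Ls^n,\qquad
\int_{B_s(z)}|f-\bar f|\le Ls\int_{B_{Ls}(z)}|\nabla f| .
\end{equation}
Here $f$ is any locally Lipschitz function and $\bar f$ is its mean on $B_s(z)$. This condition does not involve curvature. It holds if the Ricci curvature and the volumes of unit balls are bounded below, in particular if $M$ is compact, and it is stable under bi-Lipschitz changes of the metric (Lemma~\ref{examples}).

\begin{Theorem}[Main Result]\label{main}
Let $(M,g)$ be $(L,\rho)$-regular, of dimension $n\ge4$.
\begin{itemize}
\item[(i)] If $W_g$ is bounded, then \eqref{LR} holds with
\[
A=C(n,L)\big(\|W_g\|_\infty^2+\rho^{-4}\big).
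\]
\item[(ii)] If $n\ge7$ and \eqref{LR} holds with a constant $A$, then $A\ge\kappa_n\|W_g\|_\infty^2$, where $\kappa_n>0$ depends only on $n$.
\end{itemize}
\end{Theorem}

Part (ii) is a quick consequence of Aubin's expansion, and the work lies in (i). With Lemma~\ref{examples}, letting $\rho\to\infty$ for (b), we obtain:

\begin{Corollary}\label{cor}
{\rm(a)} Let $n\ge7$, let $\Ric_g$ be bounded below and $\inf_x\vol B_1(x)>0$. Then \eqref{LR} holds for some $A$ if and only if $W_g$ is bounded.

{\rm(b)} Let $n\ge7$, $\Ric_g\ge0$, and $\vol B_s(x)\ge vs^n$ for all $x,s$, with $v>0$. Then the best $A$ lies between $\kappa_n\|W_g\|_\infty^2$ and $C(n,v)\|W_g\|_\infty^2$.

{\rm(c)} Let $(M,g_*)$ be compact, $n\ge4$, and $\Lambda\ge1$. Every metric $g$ with $\Lambda^{-1}g_*\le g\le\Lambda g_*$ satisfies \eqref{LR} with $A=C(g_*,\Lambda)(\|W_g\|_\infty^2+1)$.
\end{Corollary}

In (c) nothing is assumed about the Ricci or scalar curvature of $g$. We derive Theorem~\ref{main}(i) from a weighted inequality. Refinements involving $W_g$ were asked for in \cite{LR}; what matters here is that the constants are uniform.

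\begin{Theorem}\label{weighted}
Let $n\ge4$, $n/2<q\le\infty$ and $0<r<2$. Let $(M,g)$ be $(L,\rho)$-regular, with
\begin{equation}\label{Lq}
\rho^{2-n/q}\|W_g\|_{L^q(B_\rho(x))}\le1\qquad\forall x\in M.
\end{equation}
Then, with $C_n$ depending only on $n$ and $C=C(n,L,q,r)$,
\begin{equation}\label{W}
\|u\|_{2^*}^2\le K^2E_g(u)+C_n\big\||W_g|u\big\|_{\br}^2+C\rho^{\,n-2-2n/r}\|u\|_r^2 .
\end{equation}
If instead $\Ric_g\ge-\rho^{-2}g$ and the injectivity radius is at least $\rho$, then \eqref{W} holds with $C=C(n,r)$ and no assumption on $W_g$.
\end{Theorem}

\begin{Remark}[Sharpness]\label{sharp}
In every dimension $n\ge4$, neither term of $A$ in Theorem~\ref{main}(i) can be omitted, and the theorem is false if \eqref{reg} is required only for the trivial covering. The first assertion of Theorem~\ref{weighted} is false for each $q<n/2$, even for metrics uniformly close to the Euclidean one and with any constant in place of $C_n$.
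\end{Remark}

Two natural cases remain undecided.

\begin{Question}
Can regularity be replaced in Theorem~\ref{main}(i) by a lower bound on the injectivity radius alone? Does Theorem~\ref{weighted} hold for $q=n/2$ with a small constant on the right of \eqref{Lq}?
\end{Question}

To verify the sharpness statements, write
\[
\D_g(u)=\|u\|_{2^*}^2-K^2E_g(u).
\]
Both $\D_g(u)$ and $\||W_g|u\|_\br$ are unchanged when $(g,u)$ is replaced by $(\psi^{4/(n-2)}g,u/\psi)$. We use this throughout.

For Theorem~\ref{main}(ii), take conformal normal coordinates at $P\in M$, with conformal factor $1$ at $P$, and let $u_\mu$ be $U_{0,\mu}$ times a cutoff function. For $n\ge7$, Aubin's expansion (\cite{Au2}, \cite[Theorem B and its proof]{LP}) gives
\[
\D(u_\mu)\ge\big(\kappa|W_g(P)|^2+o(1)\big)\mu^4\qquad\text{as }\mu\to0,
\]
with $\kappa=\kappa(n)>0$. Moreover $U_{0,1}\in L^\br(\R^n)$, so $\|u_\mu\|_\br^2=(\|U_{0,1}\|_\br^2+o(1))\mu^4$. This proves (ii).

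On a flat cubic torus of side $\rho$, the function $u=1$ forces $A\ge\rho^{-4}$. Next let $0<\beta<1$, and consider the flat cone $g_\beta=dt^2+\beta^2t^2d\vartheta^2+dz^2$ on $(\R^2\setminus\{0\})\times\R^{n-2}$. We have $K^2E_{g_\beta}(U_{0,1})=\beta^{2/n}\|U_{0,1}\|_{L^{2^*}(g_\beta)}^2$. The axis has zero capacity, so $\D_{g_\beta}(u)>0$ for some smooth $u$ with compact support off the axis. Let $\delta$ be the Euclidean metric and $g=\chi g_\beta+(1-\chi)\delta$, where the cutoff $\chi$ has compact support off the axis and equals $1$ near the support of $u$. Then $g$ is smooth on $\R^n$, and
\[
\beta^2\delta\le g\le\delta,\qquad W_g\,u\equiv0,\qquad\D_g(u)>0.
\]
The metrics $\tau^2g$ are $(L,\rho)$-regular for all $\tau,\rho>0$, with a fixed $L$. Passing to $\tau^2g$ multiplies $\D(u)$, $\|u\|_r^2$ and $\|W\|_q$ by $\tau^{n-2}$, $\tau^{2n/r}$ and $\tau^{n/q-2}$. Letting $\tau\to0$ disproves \eqref{W} under \eqref{Lq} for $q<n/2$. It also shows that $A\ge c\tau^{-4}$, which is the order of $\|W\|_\infty^2$.

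Finally, take the quotient of $(\R^n\setminus\{0\},(1+|x|^{2-n})^{4/(n-2)}\delta)$ by the isometry $x\mapsto-x/|x|^2$. It is conformal to a punctured $\R P^n$, so $W=0$ and $\D(u)>0$ for some $u$. Outside a compact set it is bi-Lipschitz to the exterior of a Euclidean ball. Hence it satisfies \eqref{reg} for the trivial covering at all scales, with a fixed $L$ (see \cite{CS}). If this sufficed, $\rho\to\infty$ would give $A=0$.

\paragraph{Outline of the proofs}
\begin{proof}[Proof of Theorem~\ref{main}(i)]
The manifold is also $(L,\rho')$-regular for $\rho'=\min\{\rho,\|W_g\|_\infty^{-1/2}\}$. Apply Theorem~\ref{weighted} with $\rho'$, $q=\infty$ and $r=\br$, for which $n-2-2n/r=-4$.
\end{proof}

The rest of the paper proves Theorem~\ref{weighted}. {\em Section~\ref{prelim}} collects preliminary facts.

In {\em Section~\ref{energy}} we prove the conformally invariant inequality
\[
\D_\gamma(u)\le C_n\big\||W_\gamma|u\big\|_\br^2
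\]
for $u$ supported in a ball on which $\gamma$ is $W^{1,p}$-close to $\delta$, $p>n$. Only functions close to an extremal matter. We transform that extremal into the constant $1$ on $S^n$, where the metric is then nearly round in a scale invariant norm, and put the metric in a transverse traceless gauge. The stability theorem of Bianchi and Egnell~\cite{BE} takes the place of the pointwise estimates of \cite{LR}. Second order expansions in the metric around an extremal are familiar from the Yamabe problem, see e.g.\ Brendle~\cite{Br}.

In {\em Sections~\ref{charts} and~\ref{radius}} we show that, after a conformal change, every ball of a definite size lies in such a chart. The blowup scheme is Anderson's~\cite{An}, and the control of the conformal factor follows Gehring~\cite{Ge} and Heinonen and Koskela~\cite{HK}. The limit is identified by the global homeomorphism theorem of Zorich and Gromov.

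The {\em Appendix} passes from balls to $M$. Such reductions appear in \cite{AL,LR}; ours uses only volume bounds and H\"older's inequality.

\paragraph{Notation}
Always $n\ge4$. We write $B_t$ for the Euclidean ball of radius $t$ about $0$, and $g_0$ for the metric of the unit sphere $S^n$. Positive constants $c,C$ may change from line to line. For tensors on $S^n$, derivatives and norms refer to $g_0$, and
\[
[k]=\|k\|_\infty+\|\nabla k\|_n .
\]
By Sobolev's inequality, $\|k\,\xi\|_{H^1}\le C[k]\,\|\xi\|_{H^1}$. By duality the same holds in $H^{-1}$.

\section{Preliminaries}\label{prelim}
\begin{Lemma}[Examples]\label{examples}
{\rm(a)} If $\Ric_g\ge-\rho^{-2}g$ and $\vol B_\rho(x)\ge v\rho^n$ for all $x$, then $(M,g)$ is $(L,\rho)$-regular with $L=L(n,v)$.

{\rm(b)} If $g$ is $(L,\rho)$-regular and $\Lambda^{-2}g\le g'\le\Lambda^2g$, then $g'$ is $(L',\rho/\Lambda)$-regular with $L'=L'(n,L,\Lambda)$.
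\end{Lemma}
\begin{proof}
(a) Closed balls about $z$ of radius less than $Ls$ are compact, so for $L\ge10$ the comparison theorems apply to $B_s(z)$. The upper volume bound is Bishop's. The lower one follows from the Bishop--Gromov inequality on $M$, because $B_s(z)$ projects onto $B_s(x)$. The Poincar\'e inequality is Buser's; in this local form it follows from the segment inequality \cite[Theorem 2.11]{CC}.

(b) Use $B_{s/\Lambda}\subset B'_s\subset B_{\Lambda s}$ and $B_{L\Lambda s}\subset B'_{L\Lambda^2s}$, and restrict coverings to smaller balls.
\end{proof}

\begin{Lemma}[No thin necks]\label{neck}
There is $\Lambda=\Lambda(n,L)$ with the following property. Let $M$ be $(L,\rho)$-regular and $3R\le\rho$. Let $z$ lie over $x$ in a covering of $B_{3LR}(x)$, or let $z=x$ in $M$ itself. Then any two points $a,b$ whose distances from $z$ lie in $[R,2R]$ can be joined in $B_{3LR}(z)\setminus\bar B_{R/\Lambda}(z)$.
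\end{Lemma}
\begin{proof}
Let $s\le R/4$, and suppose the component $\Omega$ of $B_{3LR}(z)\setminus\bar B_s(z)$ containing $a$ does not contain $b$. Put $f=\min\{1,d(z,\cdot)/s-1\}$ on $\Omega$ and $f=0$ elsewhere. Then $f=1$ on $B_{R/2}(a)$ and $f=0$ on $B_{R/2}(b)$. These balls project onto balls of $M$, so their volumes are at least $cR^n$. The Poincar\'e inequality on $B_{3R}(z)$ gives $cR^n\le CRs^{n-1}$, that is, $R\le Cs$.
\end{proof}

We turn to the sphere. Let $T(\gamma)$ denote the Weyl tensor or the scalar curvature of a metric $\gamma$, and $T'$ its linearization at $g_0$.

\begin{Lemma}[Curvature estimates]\label{curv}
If $[\gamma-g_0]\le\eps$ and $[\gamma'-g_0]\le\eps$, with $\eps$ below a dimensional constant, then
\begin{align}
&\|T(\gamma)-T(\gamma')-T'(\gamma-\gamma')\|_{H^{-1}}\le C\eps\|\gamma-\gamma'\|_{H^1},\label{c1}\\
&\|(T(\gamma)-T(g_0))w\|_{H^{-1}}\le C\eps\|w\|_{H^1},\label{c2}\\
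&\Big|\int\big(R_\gamma-R_{g_0}-R'(\gamma-g_0)\big)\phi\Big|\le C\|\phi\|_{C^1}\|\gamma-g_0\|_{H^1}^2 .\label{c3}
\end{align}
\end{Lemma}
\begin{proof}
We have
\begin{equation}\label{form}
T(\gamma)=a(\gamma)\nabla^2\gamma+b(\gamma)(\nabla\gamma,\nabla\gamma)+d(\gamma),
\end{equation}
with smooth coefficients $a,b,d$. Put $k=\gamma-\gamma'$ and $G=|\nabla\gamma|+|\nabla\gamma'|$, so that $\|G\|_n\le2\eps$. The second order terms in \eqref{c1} are $(a(\gamma)-a(g_0))\nabla^2k$ and $(a(\gamma)-a(\gamma'))\nabla^2\gamma'$. We pair with a tensor $\xi$ and integrate these terms by parts once. The result is bounded by
\[
C\int\big\{\eps|\nabla k||\nabla\xi|+G(|\nabla k||\xi|+|k||\nabla\xi|)+(G^2+\eps)|k||\xi|\big\}.
\]
Since $\frac1n+\frac12+\frac1{2^*}=\frac2n+\frac2{2^*}=1$, this is at most $C\eps\|k\|_{H^1}\|\xi\|_{H^1}$. For \eqref{c2} one gets the same integral with $w$ in place of $k$. For \eqref{c3}, with $k=\gamma-g_0$, one integration by parts leaves $C\|\phi\|_{C^1}\int(|\nabla k|^2+|k|^2)$.
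\end{proof}

A symmetric $2$-tensor is called TT if it is trace free and divergence free.

\begin{Lemma}\label{TT}
Every smooth TT tensor $k$ on $S^n$ satisfies $\|k\|_{H^1}\le C\|W'k\|_{H^{-1}}$.
\end{Lemma}
\begin{proof}
Let $\Sigma$ be the Schouten tensor minus one half of the metric, so that $\Sigma(g_0)=0$. With $\Delta=\nabla^i\nabla_i$, we have $R'k=0$ and $\Ric'k=-\frac12\Delta k+nk$. Hence $\Sigma'k=\frac1{2(n-2)}(2-\Delta)k$, which is again TT. We linearize the Bianchi identity
\begin{equation}\label{bianchi}
\nabla^mW_{ijlm}=\pm(n-3)(\nabla_i\Sigma_{jl}-\nabla_j\Sigma_{il}),
\end{equation}
in which the sign depends on conventions, and apply $\nabla^i$. For TT tensors $h$ one has $\nabla^i\nabla_jh_{il}=nh_{jl}$. Therefore
\[
\nabla^i\nabla^m(W'k)_{ijlm}=\mp\frac{n-3}{2(n-2)}(n-\Delta)(2-\Delta)k_{jl}.
\]
The operator on the right is an isomorphism from $H^1$ to $H^{-3}$.
\end{proof}

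We also need York's decomposition \cite{Yo}. For a pair $Z=(V,f)$ of a vector field and a function, put $PZ=\mathcal L_Vg_0+fg_0$. Given a symmetric $2$-tensor $k$, solve the self-adjoint elliptic system $\operatorname{div}(\mathcal L_Vg_0)^\circ=\operatorname{div}k^\circ$ with $V$ orthogonal to the conformal Killing fields; here $^\circ$ denotes the trace free part. Set $f=\frac1n\tr(k-\mathcal L_Vg_0)$ and $\mathcal Gk=(V,f)$. Then
\begin{equation}\label{york}
k-P\mathcal Gk\ \text{ is TT},\qquad \mathcal G:W^{1,s}\to W^{2,s}\times W^{1,s}\ \text{ is bounded for }1<s<\infty,
\end{equation}
and $\mathcal G$ preserves smoothness.

\section{Energy estimate}\label{energy}
The extremals for $g_0$ are the multiples of the functions $b>0$ for which $b^{4/(n-2)}g_0$ is round. The theorem of Bianchi and Egnell~\cite{BE} says that $-\D_{g_0}(u)$ is at least $c$ times the squared $H^1$ distance from $u$ to the set of extremals. The equivalent statement holds on $\R^n$ with the norm $\|\nabla u\|_2$.

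\begin{Lemma}\label{expand}
Let $\gamma=g_0+k$ have the same volume form as $g_0$. If $[k]$ and $\|u-1\|_{H^1}$ are below a dimensional constant, then $u=b+w$, where $c\le b$, $\|b\|_{C^2}\le C$ and
\[
\D_\gamma(u)\le C\|k\|_{H^1}^2-c\|w\|_{H^1}^2 .
\]
The constants depend only on $n$.
\end{Lemma}
\begin{proof}
Let $b$ be an extremal nearest to $u$. It is $H^1$-close to $1$, and such extremals form a set which is bounded in $C^2$ and bounded away from zero. We have
\[
\D_\gamma(u)=\D_{g_0}(u)-K^2\mathcal B(u,u)\le-c\|w\|_{H^1}^2-K^2\mathcal B(u,u),
\]
where
\[
\mathcal B(u,v)=\int\big\{(\gamma^{ij}-g_0^{ij})\partial_iu\,\partial_jv+c(n)(R_\gamma-R_{g_0})uv\big\}\,dv_{g_0}.
\]
By \eqref{c2}, $|\mathcal B(w,w)|\le C[k]\|w\|_{H^1}^2$. By \eqref{c1} with $\gamma'=g_0$, $|\mathcal B(b,w)|\le C\|k\|_{H^1}\|w\|_{H^1}$. By \eqref{c3},
\[
\mathcal B(b,b)=\ell(k)+O(\|k\|_{H^1}^2),\qquad \ell(k)=\int\{-k(\nabla b,\nabla b)+c(n)b^2R'k\}\,dv_{g_0}.
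\]
For trace free $h$, the number $\ell(h)/c(n)$ is the derivative at $t=0$ of the total scalar curvature of $b^{4/(n-2)}(g_0+th)$. It vanishes, because $b^{4/(n-2)}g_0$ is Einstein. Integration by parts gives $|\ell(\phi g_0)|\le C\|\phi\|_1$. The condition on the volume form implies $|\tr k|\le C|k|^2$, so $|\ell(k)|\le C\|k\|_2^2$. Young's inequality concludes the proof.
\end{proof}

\begin{Proposition}[Nearly round metrics]\label{sphere}
Let $0<\sigma<1/2$ and $p_\pm=n/(1\mp\sigma)$. There is $\eps=\eps(n,\sigma)>0$ such that, if $\gamma$ is a smooth metric on $S^n$ and
\[
\|\gamma-g_0\|_{W^{1,p_+}}\|\gamma-g_0\|_{W^{1,p_-}}\le\eps^2,\qquad\|u-1\|_{H^1}\le\eps,
\]
then $\D_\gamma(u)\le C_n\||W_\gamma|u\|_\br^2$, with $C_n$ depending only on $n$.
\end{Proposition}
\begin{proof}
Put $h=\gamma-g_0$, and choose $t>0$ so that $\|h\|_X\le2\eps$ for the norm
\[
\|k\|_X=t\|k\|_{W^{1,p_+}}+t^{-1}\|k\|_{W^{1,p_-}}.
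\]
We have $[k]\le C\|k\|_X$ with $C$ independent of $t$. For $\|\nabla k\|_n$ this is H\"older's inequality. For $\|k\|_\infty$, split the integral in
\[
|k(x)|\le C\int(|\nabla k|+|k|)\,d(x,\cdot)^{1-n}
\]
at distance $t^{1/\sigma}$, and apply H\"older's inequality to both parts. Hence $X$ is a Banach algebra, uniformly in $t$. The operator $\mathcal G$ in \eqref{york} is also bounded uniformly in $t$ when we set $\|Z\|=\|V\|_X+\|\nabla V\|_X+\|f\|_X$.

{\em Step 1: choice of gauge.} For small $Z=(V,f)$, let $\Phi(x)=(x+V(x))/|x+V(x)|$, a diffeomorphism of $S^n$. Write
\[
(1+f)\Phi^*g_0=g_0+PZ+Q(Z).
\]
Here $Q$ is a smooth function of $(x,V,\nabla V,f)$ which vanishes to second order at $Z=0$. Thus
\[
\|Q(Z)-Q(Z')\|_X\le C(\|Z\|+\|Z'\|)\|Z-Z'\|
\]
for small $Z,Z'$. If $\eps$ is small, the iterates $Z_0=0$, $Z_{m+1}=\mathcal G(h-Q(Z_m))$ are smooth, satisfy $\|Z_m\|\le C\eps$, and form a Cauchy sequence.

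Fix a large $m$. Let $(V,f)=Z_m$, $\bar g=(1+f)\Phi^*g_0$ and $k=\gamma-\bar g$. Then
\[
k=(I-P\mathcal G)(h-Q(Z_m))+P(Z_{m+1}-Z_m)
\]
is a TT tensor plus a term which tends to zero in $H^1$ as $m\to\infty$. Lemma~\ref{TT} gives $\|k\|_{H^1}\le C\|W'k\|_{H^{-1}}+o(1)$. The metric $\bar g$ is conformally flat and $[\bar g-g_0]\le C\eps$. So \eqref{c1} gives $\|W_\gamma-W'k\|_{H^{-1}}\le C\eps\|k\|_{H^1}$, and therefore
\begin{equation}\label{kW}
\|k\|_{H^1}\le C\|W_\gamma\|_{H^{-1}}+o(1).
\end{equation}

{\em Step 2: conclusion.} Let $\gamma'$ be the metric with the volume form of $g_0$ which is conformal to
\[
\Phi_*\big(\gamma/(1+f)\big)=g_0+\Phi_*\big(k/(1+f)\big).
\]
Write $\Phi^*\gamma'=\psi^{4/(n-2)}\gamma$ and $u=\psi\,(u'\circ\Phi)$, so that $\D_\gamma(u)=\D_{\gamma'}(u')$. Since $[V]+[\nabla V]+[f]\le C\eps$, we have
\[
[\psi-1]+[\gamma'-g_0]+\|u'-1\|_{H^1}\le C\eps,\qquad\|\gamma'-g_0\|_{H^1}\le C\|k\|_{H^1}.
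\]
Lemma~\ref{expand} gives a decomposition of $u'$. Pulling it back, we get $u=b+w$ with $[1/b]\le C$ and
\begin{equation}\label{Dk}
\D_\gamma(u)\le C\|k\|_{H^1}^2-c\|w\|_{H^1}^2 .
\end{equation}
By \eqref{c2} and the embedding $L^\br\subset H^{-1}$,
\[
\|W_\gamma\|_{H^{-1}}\le C\|W_\gamma(u-w)\|_{H^{-1}}\le C\big\||W_\gamma|u\big\|_\br+C\eps\|w\|_{H^1}.
\]
Insert this and \eqref{kW} into \eqref{Dk}. For small $\eps$ the terms in $w$ have a nonpositive sum, and we let $m\to\infty$. Only constants which are multiplied by $\eps$ depend on $\sigma$, so $C_n$ depends only on $n$.
\end{proof}

\begin{Proposition}[Local inequality]\label{local}
For $p>n$ there is $\eps=\eps(n,p)>0$ such that, if $\gamma$ is a smooth metric on $B_{12}$ with
\begin{equation}\label{small}
\|\gamma-\delta\|_{L^\infty(B_{12})}+\|\nabla\gamma\|_{L^p(B_{12})}\le\eps,
\end{equation}
then $\D_\gamma(u)\le C_n\||W_\gamma|u\|_\br^2$ for all $u$ with compact support in $B_1$.
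\end{Proposition}
\begin{proof}
We may assume $\D_\gamma(u)>0$. Integrating by parts as in \eqref{c2}, we have $|E_\gamma(u)-\|\nabla u\|_2^2|\le C\eps\|\nabla u\|_2^2$. Hence $-\D_\delta(u)\le C\eps\|\nabla u\|_2^2$. By \cite{BE}, after multiplying $u$ by a constant,
\[
\|\nabla(u-U_{x_0,\mu})\|_2\le C\sqrt\eps
\]
for some $x_0$ and $\mu$. In particular the $L^{2^*}$ norm of $U_{x_0,\mu}$ outside $B_1$ is at most $C\sqrt\eps$. This forces $|x_0|<1$ and $\mu\le1$.

Make the change of variables $x=x_0+\gamma(x_0)^{-1/2}y$. Now $\gamma(0)=\delta$, the support of $u$ lies in $B_3$, and $\|\nabla(u-U_{0,\mu})\|_2\le C\sqrt\eps$. Let $h=\chi(\gamma-\delta)$, where $\chi\in C_c^\infty(B_4)$ equals $1$ on $B_3$. Replacing $\gamma$ by $\delta+h$ changes neither side of the desired inequality. Since $h(0)=0$ and $p>n$, Hardy's inequality gives
\[
\|F\|_p\le C\eps,\qquad F=|\nabla h|+|h|/|y| .
\]

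Put $\omega=2\mu/(\mu^2+|y|^2)$, and identify $(\R^n,\omega^2\delta)$ with the punctured unit sphere. The metric $\omega^2(\delta+h)=g_0+k$ is smooth on $S^n$. The corresponding function $\hat u=u/U_{0,\mu}$ satisfies $\|\hat u-1\|_{H^1}\le C\sqrt\eps$. From $\omega\le1/|y|$ and $|\nabla\log\omega|\le2/|y|$ we get
\[
\|k\|_{W^{1,s}(S^n)}^s\le C\int_{B_4}\omega^{n-s}F^s\,dy .
\]
On $B_4$ we have $c\mu\le\omega\le2\mu|y|^{-2}$. Choose $\sigma$ so small that $p_+\le p$ and $|y|^{-2(n-p_-)}\in L^{p/(p-p_-)}(B_4)$. Use the lower bound on $\omega$ for $s=p_+$ and the upper bound for $s=p_-$. H\"older's inequality gives
\[
\|k\|_{W^{1,p_+}}\le C\eps\mu^{-\sigma},\qquad\|k\|_{W^{1,p_-}}\le C\eps\mu^{\sigma}.
\]
The product is at most $C\eps^2$, whatever $\mu$ is. Proposition~\ref{sphere} and conformal invariance finish the proof.
\end{proof}

\section{Uniform estimates for conformal charts}\label{charts}
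In this section $M$ is $(L,\rho)$-regular, $q>n/2$ is fixed, and constants depend only on $n,L,q$. Put $\rho_1=\rho/(9L)$. By the volume bounds, $M$ has points at distance $3\rho_1$ from any given point.

A {\em chart} is a smooth embedding $\Psi:B_{12}\to B_{\rho_1}(\Psi(0))$ together with a decomposition $\Psi^*g=\lambda^2\gamma$, where $\lambda>0$ and $\frac12\delta\le\gamma\le2\delta$. Its {\em size} is
\[
s_\Psi=\dist\big(\Psi(0),\Psi(\partial B_1)\big).
\]
We use the classical Loewner estimate (see \cite[Section 3]{HK}): if a Lipschitz function $\varphi$ on a Euclidean ball of radius $3t$ equals $0$ on one continuum of diameter at least $t$ and equals $1$ on another, then $\int|\nabla\varphi|^n\ge c(n)'$ for a dimensional constant $c(n)'>0$.

\begin{Lemma}[Shape of a chart]\label{shape}
There are $\alpha>0$ and $p\in(n,2n)$ such that every chart satisfies, for $y,y'\in B_7$,
\begin{align}
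&B_{cs_\Psi}(\Psi(y))\subset\Psi(B_1(y)),\qquad d(\Psi(y),\Psi(y'))\le Cs_\Psi|y-y'|^\alpha,\label{round}\\
&\|W_\gamma\|_{L^{p/2}(B_8)}\le Cs_\Psi^{2-n/q}\|W_g\|_{L^q(\Psi(B_8))}.\label{Wp}
\end{align}
\end{Lemma}
\begin{proof}
We first show that
\begin{equation}\label{qs}
\diam\Psi(\bar B_t(y))\le C\dist\big(\Psi(y),\Psi(\partial B_t(y))\big)\qquad\text{if }B_{3t}(y)\subset B_{12}.
\end{equation}
Put $z=\Psi(y)$. Let $s$ be the distance on the right, and let $S$ be the maximum of $d(z,\cdot)$ on $\Psi(\bar B_t(y))$. A shortest geodesic from $z$ to $\Psi(\partial B_t(y))$ pulls back to a continuum from $y$ to $\partial B_t(y)$, on which $d(z,\Psi)\le s$.

Apply Lemma~\ref{neck} with $R=S,2S,4S,\dots$. It joins a point where the maximum $S$ is attained to a point at distance $3\rho_1$ from $z$, avoiding $\bar B_{S/\Lambda}(z)$. The endpoint is outside the image of $\Psi$. So an initial piece of this path pulls back to a continuum from $\bar B_t(y)$ to $\partial B_{2t}(y)$, on which $d(z,\Psi)>S/\Lambda$.

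Suppose $S>2\Lambda s$. Let $\varphi$ be $0$ on $B_s(z)$, $1$ outside $B_{S/\Lambda}(z)$, and affine in $\log d(z,\cdot)$ in between. The Loewner estimate, the conformal invariance of the $n$-energy and the upper volume bound give
\[
c\le\int_{B_{3t}(y)}|\nabla(\varphi\circ\Psi)|^n\le C\int_M|\nabla\varphi|^n\,dv_g\le C\Big(\log\frac S{\Lambda s}\Big)^{1-n}.
\]
This proves \eqref{qs}.

If $y,y'\in B_9$ and $|y-y'|=1$, then by \eqref{qs} the diameters of $\Psi(\bar B_1(y))$ and $\Psi(\bar B_1(y'))$ are both comparable to $d(\Psi(y),\Psi(y'))$. Every $y\in B_8$ is reached from $0$ by at most nine unit steps in $B_9$. So both sides of \eqref{qs}, with $t=1$, are comparable to $s_\Psi$. This gives the inclusion in \eqref{round}. It also gives $\diam\Psi(B_9)\le Cs_\Psi$, whence $\|\lambda\|_{L^n(B_9)}\le Cs_\Psi$.

Now let $B_{7t}(y)\subset B_9$ and $a\in B_t(y)$. By \eqref{qs} for the ball $B_{2t}(a)$,
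\[
\diam\Psi(B_t(y))\le Cd\big(\Psi(a),\Psi(a+2te_1)\big)\le C\int_0^{2t}\lambda(a+\tau e_1)\,d\tau .
\]
Average over $a$, and use $\vol\Psi(B_t(y))\le C(\diam\Psi(B_t(y)))^n$. We obtain
\[
\Big(t^{-n}\int_{B_t(y)}\lambda^n\Big)^{1/n}\le Ct^{-n}\int_{B_{3t}(y)}\lambda .
\]
By Gehring's lemma (\cite{Ge}, in the local form of \cite[Chapter V]{Gi}), there is $\nu>0$ with
\[
\|\lambda\|_{L^{n+\nu}(B_8)}\le C\|\lambda\|_{L^n(B_9)}\le Cs_\Psi .
\]
Morrey's inequality, applied to $d(\Psi(y'),\Psi(\cdot))$, gives the H\"older estimate in \eqref{round}.

Finally $|W_\gamma|_\gamma=\lambda^2|W_g|_g\circ\Psi$. For $n<p<2q$, H\"older's inequality gives
\[
\|W_\gamma\|_{L^{p/2}(B_8)}\le C\|W_g\|_{L^q(\Psi(B_8))}\|\lambda\|_{L^{\beta}(B_8)}^{2-n/q},\qquad\beta=\frac{p\,(2-n/q)}{2-p/q}.
\]
As $\beta\to n$ when $p\to n$, we can choose $p$ with $\beta\le n+\nu$.
\end{proof}

We fix this $p$. An {\em $\eps$-chart} is a chart for which $\gamma$ satisfies \eqref{small}. Since $p>n$, if $\Psi$ is an $\eps$-chart then so is $y\mapsto\Psi(ty)$ for $0<t\le1$.

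\begin{Lemma}[Scalar flat representative]\label{flat}
If $\gamma$ satisfies \eqref{small} with $\eps$ small, there is a smooth scalar flat metric $\tilde\gamma$ on $B_9$, conformal to $\gamma$, with
\[
\|\tilde\gamma-\delta\|_{W^{1,p}(B_9)}\le C\eps,\qquad
\|\Rm_{\tilde\gamma}\|_{L^{p/2}(B_7)}\le C\big(1+\|W_\gamma\|_{L^{p/2}(B_8)}\big).
\]
\end{Lemma}
\begin{proof}
By the Euclidean form of \eqref{form}, and since $L^{p/2}\subset W^{-1,p}$, the operator $\sqrt{\det\gamma}\,(-\Delta_\gamma+c(n)R_\gamma)$ differs from $-\Delta$ by at most $C\eps$ as a map $W^{1,p}(B_9)\to W^{-1,p}(B_9)$. So it annihilates some $v\in1+W_0^{1,p}(B_9)$ with $\|v-1\|_{W^{1,p}}\le C\eps$. This $v$ is positive and smooth. Set $\tilde\gamma=v^{4/(n-2)}\gamma$.

Let $S$ be the Ricci tensor of $\tilde\gamma$, and let $\chi\in C_c^\infty(B_8)$ equal $1$ on $B_7$. Since $R_{\tilde\gamma}=0$, we have $\nabla^iS_{il}=0$. By \eqref{bianchi}, $\nabla_iS_{jl}-\nabla_jS_{il}$ is a constant multiple of the divergence of $W_{\tilde\gamma}$. We write these equations for the Euclidean divergence and curl of the $1$-forms $\chi S_{il}\,dy^i$, and estimate the resulting terms in $W^{-1,p/2}$.

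The Christoffel symbols satisfy $\|\Gamma\|_n\le C\eps$, and $\|\Gamma F\|_{W^{-1,p/2}}\le C\|\Gamma\|_n\|F\|_{p/2}$ by Sobolev's inequality. So the terms $\partial((\tilde\gamma^{-1}-\delta)\chi S)$ and $\Gamma\chi S$ have norm at most $C\eps\|\chi S\|_{p/2}$. The terms containing $W_{\tilde\gamma}$ have norm at most $C\|W_\gamma\|_{L^{p/2}(B_8)}$. The terms containing $\partial\chi$, and $\chi S$ itself, have norm at most $C$: by \eqref{form}, each is the divergence of a field bounded in $L^p$ plus a term bounded in $L^{p/2}$.

The Calder\'on--Zygmund inequality bounds the $L^{p/2}$ norm of a $1$-form by the $W^{-1,p/2}$ norms of the form, its divergence and its curl. Thus
\[
\|\chi S\|_{p/2}\le C\eps\|\chi S\|_{p/2}+C\big(1+\|W_\gamma\|_{L^{p/2}(B_8)}\big),
\]
and we absorb the first term on the right.
\end{proof}

\section{Lower bound for the chart radius and proof of Theorem~\ref{weighted}}\label{radius}
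Fix $\eps$ small enough for Proposition~\ref{local} and Lemma~\ref{flat}. Let $\rad(x)$ be the supremum of the sizes of the $\eps$-charts with $\Psi(0)=x$. Rescaled normal coordinates show that $\rad$ has a positive lower bound on each compact set.

\begin{Proposition}[Lower bound for $\rad$]\label{lower}
If $M$ is $(L,\rho)$-regular and satisfies \eqref{Lq}, then $\rad\ge\theta\rho$ on $M$, where $\theta=\theta(n,L,q)>0$.
\end{Proposition}

The proof uses three known results.
\begin{itemize}
\item[(A)] {\em Convergence} (\cite{An}; see \cite{Pe}). Let $(M_m,h_m,z_m)$ be pointed manifolds. Suppose that relatively compact balls about $z_m$, of radii tending to infinity, carry harmonic coordinates of a fixed size at each point, in which $h_m$ is uniformly elliptic and bounded in $W^{2,p/2}$, $p>n$. Then a subsequence converges to a complete pointed manifold $(N,h,z_\infty)$. That is, there are smooth pointed embeddings $j_m$ of an exhaustion of $N$ with $j_m^*h_m\to h$ weakly in $W^{2,p/2}_{\rm loc}$ and strongly in $W^{1,p}_{\rm loc}$.
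\item[(B)] {\em Conformal flatness} (\cite[Theorem 1.3 and Section 2]{JLS}). If $n\ge4$, a $W^{1,p}$ metric with $p>n$ and $W=0$ is conformal to $\delta$ in local coordinates of class $W^{2,p}$.
\item[(C)] {\em Global homeomorphism theorem} (\cite{Zo}, \cite[6.30]{Gr}; see also \cite{HP}). If $n\ge3$, a quasiregular local homeomorphism from an $n$-parabolic Riemannian $n$-manifold into a simply connected one is an embedding. Here $n$-parabolic means that compact sets have zero $n$-capacity.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{lower}]
{\em Step 1: blowup.} Take $\rho=1$, and suppose that $\rad(x_m)\to0$ for points $x_m$ in manifolds $M_m$ satisfying the hypotheses. Let
\[
\theta_m=\inf_{x\in B_1(x_m)}\frac{\rad(x)}{1-d(x,x_m)} .
\]
Then $0<\theta_m\to0$. Choose $z_m$ where the quotient is less than $2\theta_m$, and rescale so that the length $\theta_m(1-d(z_m,x_m))$ becomes $1$. The rescaled metrics $g_m$ are $(L,\rho_m)$-regular with $\rho_m\ge1/\theta_m$. With $R_m=1/(2\theta_m)$, they satisfy
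\begin{equation}\label{blow}
\rad(z_m)<2,\qquad\rad>\tfrac12\ \text{ on }B_{R_m}(z_m),\qquad\sup_x\|W_{g_m}\|_{L^q(B_{\rho_m}(x))}\to0 .
\end{equation}
The last statement uses $q>n/2$.

{\em Step 2: a conformal metric with controlled curvature.} At the points of a maximal $\frac14$-separated subset of $B_{R_m}(z_m)$, choose $\eps$-charts $\Psi_i$. After a dilation we may assume that each has size $\frac12$. The sets $\Psi_i(B_1)$ cover $B_{R_m}(z_m)$. By \eqref{round} and the volume bounds, each $\Psi_i(B_7)$ meets at most $C$ others. Let $\tilde\gamma_i$ be given by Lemma~\ref{flat}, and let $h_i=(\Psi_i)_*\tilde\gamma_i$. By \eqref{Wp} and \eqref{blow}, in $L^{p/2}(B_7)$ the curvature of $\tilde\gamma_i$ is bounded and its Weyl tensor tends to zero, uniformly in $i$.

Suppose $\Psi_i(y)=\Psi_j(y')$ with $y,y'\in B_3$. By \eqref{round}, $\Psi_i(B_\tau(y))\subset\Psi_j(B_4)$ for a fixed $\tau>0$. On $B_\tau(y)$ write $\Psi_i^*h_j=v_{ij}^{4/(n-2)}\tilde\gamma_i$. Both metrics are scalar flat, so $v_{ij}$ is $\tilde\gamma_i$-harmonic. Also $\int_{B_\tau(y)}v_{ij}^{2^*}\le C$, because $\Psi_j(B_4)$ has bounded $h_j$-volume. Interior estimates bound $v_{ij}$ in $W^{2,p}(B_{\tau/2}(y))$, hence in $C^1$. Exchanging $i$ and $j$ gives $v_{ij}(y)\ge c$.

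Let $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$, equal $1$ on $B_1$. Put $\chi_j=\chi\circ\Psi_j^{-1}$ and
\[
\hat g_m=\sum_j\chi_jh_j .
\]
This is a smooth metric on $B_{R_m}(z_m)$, conformal to $g_m$. With respect to $h_j$, the function $\chi_j$ has bounded gradient and its Hessian is bounded in $L^p$. By the bounds on $v_{ij}$, the same holds with respect to $h_i$ on $\Psi_i(B_3)$. Hence, whenever $\Psi_i(B_3)\subset B_{R_m}(z_m)$,
\[
\Psi_i^*\hat g_m=\omega_i\tilde\gamma_i,\qquad\omega_i\ge c,\qquad\|\omega_i\|_{W^{2,p}(B_3)}\le C .
\]
In these charts $\hat g_m$ is uniformly elliptic and bounded in $W^{1,p}$. Its curvature is bounded in $L^{p/2}$, and its Weyl tensor tends to zero in $L^{p/2}$.

The $W^{1,p}$ bound provides harmonic coordinates of a fixed size, with the same kind of bound. In them the equation $\hat g^{ab}\partial_a\partial_b\hat g=-2\Ric+O(|\partial\hat g|^2)$ gives a $W^{2,p/2}$ bound.

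We next compare the two metrics on large scales, using \eqref{round}. For each of $g_m$ and $\hat g_m$, every ball of radius $c$ lies in some $\Psi_i(B_2)$. This set has volume between $c$ and $C$. Any two of its points are joined by a curve of length at most $C$ in the simply connected set $\Psi_i(B_3)$. It follows that large distances, and volumes of large balls, are comparable for the two metrics. The same is true in coverings, since the sets $\Psi_i(B_3)$ lift homeomorphically.

By (A), a subsequence of $(\hat g_m,z_m)$ converges to a complete manifold $(N,h,z_\infty)$, and $W_h=0$.

{\em Step 3: $N$ is conformal to $\R^n$.} Let $\widetilde N$ be the universal cover, with base point $\tilde z$. For fixed $R$ and large $m$, it restricts through $j_m$ to a covering of the $g_m$-ball $B_{3LR}(z_m)$. By \eqref{reg} and the comparison just made,
\begin{equation}\label{growth}
\vol_hB_R(z_\infty)\ge cR^n,\qquad\vol_hB_R(\tilde z)\le CR^n\qquad\text{for large }R.
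\end{equation}
Thus $N$ is not compact, and logarithmic cutoff functions show that $\widetilde N$ is $n$-parabolic. If there are $k$ distinct deck transformations, then $k\vol_hB_R(z_\infty)\le\vol_hB_{2R}(\tilde z)$ for large $R$. So $\pi_1(N)$ is finite.

Moreover $\widetilde N$ has one end. Indeed, suppose that the complement of a compact set $\mathcal K$ is the union of two disjoint unbounded open sets. For large $R$, and then large $m$, each of them contains a point at $g_m$-distance $R$ from $\tilde z$, while $\mathcal K$ lies within $g_m$-distance $R/\Lambda$ of $\tilde z$. This contradicts Lemma~\ref{neck}.

By (B) and Liouville's theorem, $N$ has an atlas with M\"obius transition maps. Its developing map $F:\widetilde N\to S^n$ is a conformal local diffeomorphism of class $W^{2,p}_{\rm loc}\subset C^1$. Apply (C), using a smooth metric between $h/2$ and $2h$. It shows that $F$ is an embedding.

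The compact set $Y=S^n\setminus F(\widetilde N)$ is not empty. By parabolicity there are functions of arbitrarily small $n$-energy which equal $1$ on a fixed ball and vanish on $Y$. By the Loewner estimate, $Y$ contains no nondegenerate continuum. If $Y$ had two points, it would therefore split into two disjoint nonempty compact sets, and $\widetilde N$ would have two ends. So $Y$ is one point, and we may regard $F$ as a conformal diffeomorphism onto $\R^n$.

The deck group now acts freely on $\R^n$ by conformal, hence affine, maps. It is finite, so it fixes the barycenter of an orbit, and is therefore trivial. Thus $N=\widetilde N$.

{\em Step 4: a large chart.} Choose a ball $B\subset N$ about $z_\infty$ such that $j_m(B)$ contains the $g_m$-ball $B_3(z_m)$ for large $m$. Normalize $F$ so that $F(z_\infty)=0$ and $F(B)\subset B_{1/2}$. Approximate $F^{-1}$ in $W^{2,p}(B_{13})$ by a smooth map $\Psi$ with $\Psi(0)=z_\infty$. If the approximation is close enough, $\Psi$ embeds $\bar B_{12}$ and $\Psi(B_1)\supset B$. Moreover $\Psi^*h$, normalized to have determinant one, satisfies \eqref{small} with $\eps/2$.

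Since $j_m^*\hat g_m\to h$ in $W^{1,p}_{\rm loc}$ and $\rho_m\to\infty$, the map $j_m\circ\Psi$ is an $\eps$-chart for $g_m$ when $m$ is large. Its size is at least $3$. This contradicts \eqref{blow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
By Proposition~\ref{lower}, each ball $B_{\theta\rho/2}(x)$ lies in $\Psi(B_1)$ for some $\eps$-chart $\Psi$. By Proposition~\ref{local} and conformal invariance,
\[
\D_g(u)\le C_n\big\||W_g|u\big\|_\br^2
\]
for all $u$ supported in such a ball. Lemma~\ref{global} below, with $V=\sqrt{C_n}\,|W_g|$, gives \eqref{W}.

Suppose instead that $\Ric_g\ge-\rho^{-2}g$ and the injectivity radius is at least $\rho$. Anderson and Cheeger~\cite{AC} proved that, for any $p>n$ and $\eps>0$, there are harmonic coordinates on balls of radius $\theta(n,p,\eps)\rho$ which satisfy \eqref{small} after rescaling. Taking $p=2n$, these coordinates replace Proposition~\ref{lower}. They also give the volume bounds needed in Lemma~\ref{global}.
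\end{proof}

\section{Appendix: From balls to the whole manifold}
\begin{Lemma}\label{global}
Let $M$ be complete, with $L^{-1}t^n\le\vol B_t(x)\le Lt^n$ for all $x$ and $t\le s$. Let $V\ge0$ be continuous, and put $\mathcal F(u)=K^2E_g(u)+\|Vu\|_\br^2$. Assume that $\|u\|_{2^*}^2\le\mathcal F(u)$ for all $u$ supported in a ball of radius $s$. Then, for $0<r<2$ and all $u$,
\[
\|u\|_{2^*}^2\le\mathcal F(u)+C(n,L,r)\,s^{\,n-2-2n/r}\|u\|_r^2 .
\]
\end{Lemma}
\begin{proof}
By scaling we take $s=3$ and $\|u\|_{2^*}=1$. Let $\chi_j$ be a locally finite family of Lipschitz functions with $\sum\chi_j^2=1$. Expanding the gradients, and using the reverse Minkowski inequality for the exponent $\br/2<1$, we have
\begin{equation}\label{ims}
\mathcal F(v)\ge\sum_j\mathcal F(\chi_jv)-K^2\int\sum_j|\nabla\chi_j|^2v^2 .
\end{equation}
By the volume bounds, there is such a family with each $\chi_j$ vanishing outside a unit ball and $\sum|\nabla\chi_j|^2\le C$. Hence, by Minkowski's inequality, for all $v$,
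\begin{equation}\label{crude}
\mathcal F(v)\ge\sum_j\|\chi_jv\|_{2^*}^2-C\|v\|_2^2\ge\|v\|_{2^*}^2-C\|v\|_2^2 .
\end{equation}
Define $\vartheta\in(0,1)$ by $\frac12=\frac\vartheta{2^*}+\frac{1-\vartheta}r$, and put $\kappa=2^{-2/n}$. For $\phi\ge0$, H\"older's inequality gives
\begin{equation}\label{hol}
\int\phi^2|u|^{2^*}\le\|\phi u\|_{2^*}^2\Big(\int_{\{\phi\ne0\}}|u|^{2^*}\Big)^{2/n},\qquad
\|\phi^\vartheta u\|_2\le\|\phi u\|_{2^*}^\vartheta\|u\|_r^{1-\vartheta}.
\end{equation}

Suppose first that $\int_{B_1(x)}|u|^{2^*}\le\frac12$ for every $x$. Then \eqref{hol} gives $1\le\kappa\sum\|\chi_ju\|_{2^*}^2$. By \eqref{crude}, \eqref{hol} and Young's inequality,
\[
\mathcal F(u)\ge\kappa^{-1}-C\|u\|_r^{2-2\vartheta}\ge1-C\|u\|_r^2 .
\]

Otherwise $\int_{B_1(x)}|u|^{2^*}>\frac12$ for some $x$. Let $k=1/(1-\vartheta)$ and
\[
\xi=\min\{1,(d(x,\cdot)-1)_+\},\qquad\chi=\cos(\tfrac\pi2\xi^k),\qquad\zeta=\sin(\tfrac\pi2\xi^k).
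\]
Since $\zeta\ge\xi^k$, we have $|\nabla\chi|^2+|\nabla\zeta|^2+\zeta^2\le C\zeta^{2\vartheta}$. We use \eqref{ims} for the pair $\chi,\zeta$, the hypothesis for $\chi u$, and \eqref{crude} for $\zeta u$. Then \eqref{hol} and Young's inequality give
\begin{align*}
\mathcal F(u)&\ge\|\chi u\|_{2^*}^2+\|\zeta u\|_{2^*}^2-C\|\zeta^\vartheta u\|_2^2\\
&\ge\|\chi u\|_{2^*}^2+\kappa\|\zeta u\|_{2^*}^2-C\|u\|_r^2 .
\end{align*}
As $\zeta=0$ on $B_1(x)$, the first inequality in \eqref{hol} shows that
\[
\|\chi u\|_{2^*}^2+\kappa\|\zeta u\|_{2^*}^2\ge\int(\chi^2+\zeta^2)|u|^{2^*}=1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{An} M.~T. Anderson, Convergence and rigidity of manifolds under Ricci curvature bounds, Invent. Math. 102 (1990).
\bibitem{AC} M.~T. Anderson and J. Cheeger, $C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below, J. Differential Geom. 35 (1992).
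\bibitem{Au1} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, J. Differential Geom. 11 (1976).
\bibitem{Au2} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, J. Math. Pures Appl. 55 (1976).
\bibitem{AL} T. Aubin and Y.~Y. Li, On the best Sobolev inequality, J. Math. Pures Appl. 78 (1999).
\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991).
\bibitem{Br} S. Brendle, Blow-up phenomena for the Yamabe equation, J. Amer. Math. Soc. 21 (2008).
\bibitem{CC} J. Cheeger and T.~H. Colding, Lower bounds on Ricci curvature and the almost rigidity of warped products, Ann. of Math. 144 (1996).
\bibitem{CS} T. Coulhon and L. Saloff-Coste, Vari\'et\'es riemanniennes isom\'etriques \`a l'infini, Rev. Mat. Iberoamericana 11 (1995).
\bibitem{Ge} F.~W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, Acta Math. 130 (1973).
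\bibitem{Gi} M. Giaquinta, Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems, Princeton Univ. Press, 1983.
\bibitem{Gr} M. Gromov, Metric Structures for Riemannian and Non-Riemannian Spaces, Birkh\"auser, 1999.
\bibitem{He1} E. Hebey, Nonlinear Analysis on Manifolds: Sobolev Spaces and Inequalities, Courant Lecture Notes 5, 1999.
\bibitem{He2} E. Hebey, Sharp Sobolev--Poincar\'e inequalities on compact Riemannian manifolds, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{HV1} E. Hebey and M. Vaugon, The best constant problem in the Sobolev embedding theorem for complete Riemannian manifolds, Duke Math. J. 79 (1995).
\bibitem{HV2} E. Hebey and M. Vaugon, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).
\bibitem{HK} J. Heinonen and P. Koskela, Quasiconformal maps in metric spaces with controlled geometry, Acta Math. 181 (1998).
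\bibitem{HP} I. Holopainen and P. Pankka, Mappings of finite distortion: global homeomorphism theorem, Ann. Acad. Sci. Fenn. Math. 29 (2004).
\bibitem{JLS} V. Julin, T. Liimatainen and M. Salo, $p$-harmonic coordinates for H\"older metrics and applications, Comm. Anal. Geom. 25 (2017); arXiv:1507.03874.
\bibitem{LP} J.~M. Lee and T.~H. Parker, The Yamabe problem, Bull. Amer. Math. Soc. 17 (1987).
\bibitem{LR} Y.~Y. Li and T. Ricciardi, A sharp Sobolev inequality on Riemannian manifolds, Commun. Pure Appl. Anal. 2 (2003); arXiv:math/0201232.
\bibitem{MNQ} C. Morpurgo, S. Nardulli and L. Qin, Sharp Sobolev inequalities on noncompact Riemannian manifolds with bounded Ricci curvature, arXiv:2602.06648.
\bibitem{MQ} C. Morpurgo and L. Qin, Sharp Sobolev and Moser--Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below, arXiv:2602.09677.
\bibitem{Pe} P. Petersen, Convergence theorems in Riemannian geometry, in Comparison Geometry, MSRI Publ. 30, 1997.
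\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. 110 (1976).
\bibitem{Yo} J.~W. York, Covariant decompositions of symmetric tensors in the theory of gravitation, Ann. Inst. H. Poincar\'e Sect. A 21 (1974).
\bibitem{Zo} V.~A. Zorich, Quasiconformal immersions of Riemannian manifolds and a Picard type theorem, Funct. Anal. Appl. 34 (2000).
\end{thebibliography}
\end{document}
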